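# Cobimaximal mixing and non-resonant leptogenesis from a Δ(27) inverse seesaw model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a supersymmetric Δ(27) inverse seesaw model whose neutrino couplings respect μ–τ reflection exactly, so that the lepton mixing is cobimaximal. This symmetry is known to prevent the generation of $B-L$ once all three lepton flavours are resolved. We show that the obstruction disappears if the Froggatt–Nielsen messengers behind $m_\mu\ll m_\tau$ are present in the plasma. The baryon asymmetry is then controlled by the difference between the lengths of the muon and tau messenger chains, with no suppression by a charged lepton Yukawa coupling. Flavour asymmetry is converted into baryon number about $10^4$ times more efficiently than by the known tau Yukawa effect. The observed asymmetry is obtained thermally at $10^8$ GeV, without resonant enhancement, for both neutrino mass orderings.

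## I. Introduction

The Standard Model explains neither the neutrino masses nor the pattern of lepton mixing, and family symmetries combined with a seesaw mechanism address both. A simple target for such models is cobimaximal mixing, $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$ [1]. It follows from μ–τ reflection, the exchange of $\nu_\mu$ and $\nu_\tau$ combined with CP [2,3]. The values $\theta_{23}=\pi/4$ and $\delta=-\pi/2$ lie within the current $3\sigma$ ranges for both normal ordering (NO) and inverted ordering (IO) [4].

Cárcamo Hernández, de Medeiros Varzielas and Pérez-Julve recently proposed a supersymmetric Δ(27) inverse seesaw model for this pattern, and reported resonant leptogenesis for NO only [5]. Their fit uses complex parameters, which break the reflection, and its best-fit points have $\sin^2\theta_{23}=0.478$ and $0.590$. For real parameters the mixing is cobimaximal, but the total CP asymmetry on which their leptogenesis rests vanishes [3].

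This difficulty is general. Mohapatra and Nishi showed that with exact reflection the muon and tau asymmetries cancel in the three-flavour regime, $T\lesssim10^9$ GeV [6]. Nishi and Fong extended the proof to include flavour coupling [7]. Two ways around it have been proposed. One breaks the symmetry radiatively and uses a resonance [8]. The other, due to Shao and Zhao [9], keeps the symmetry and uses the small flavour dependence of sphaleron conversion [10], which gives $|Y_B|\simeq6\times10^{-6}\,|Y_{L_\tau}|$. They applied it to resonant leptogenesis and to leptogenesis via oscillations. Their resonant solution needs NO and a mass degeneracy $\Delta M/M=(2\text{–}5)\times10^{-15}\,(M/\mathrm{TeV})$.

In this work we keep the symmetry and need no resonance. The proofs in Refs. [6,7] assume that the plasma is symmetric under $\mu\leftrightarrow\tau$. In a Froggatt–Nielsen model [11], however, the muon is lighter than the tau because its Yukawa coupling passes through more messenger fields. If these fields are thermal, the plasma stores muon number more easily than tau number. Equal washout couplings then remove unequal amounts of the two asymmetries.

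We build on purely flavoured leptogenesis [12] and on its realization with pseudo-Dirac neutrinos [13]. Those works rely on unequal washout couplings, which the reflection forbids for $\mu$ and $\tau$, and the messengers of Ref. [12] are too heavy to be thermal. A related effect, in which unequal slepton masses convert flavour asymmetries into baryon number at fixed $B-L=0$, was found by Dreiner and Ross [14]. Here $B-L$ itself is generated.

Section II defines the model, and section III derives the lepton masses and mixings. Section IV solves the Boltzmann equations, and section V concludes. The appendices treat the vacuum alignment and the flavour-changing scatterings.

## II. The model

We extend the minimal supersymmetric Standard Model (MSSM) by the symmetry

$$
\Delta(27)\times Z_3^e\times Z_3^\mu\times Z_3^\tau\times Z_9
$$

and by a generalized CP symmetry. CP conjugates the Δ(27) singlets and acts on triplets and antitriplets as

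$$
\psi\to P\psi^*,\qquad P=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\tag{1}
$$

The fields are listed in Table I. Each flavour $\alpha=e,\mu,\tau$ has a chain of $n_\alpha$ vector-like messengers $D_{\alpha k},D^c_{\alpha k}$, where $D_{\alpha k}$ has the gauge charges of a lepton doublet. The gauge singlets $N_i,S_i$ ($i=1,2,3$) form the pseudo-Dirac pairs of the inverse seesaw [15]. The heavy gauge singlets $R,R^c$ connect them to the lepton doublets $L$. The flavons are $\eta_\alpha$, $\phi_r$ ($r=0,1,2$) and $\sigma$.

| | $L$ | $l^c_\alpha$ | $D_{\alpha k}$ | $D^c_{\alpha k}$ | $R$ | $R^c$ | $N_i$ | $S_i$ | $\eta_\alpha$ | $\phi_r$ | $\sigma$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| Δ(27) | $\mathbf 3$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 3$ | $\bar{\mathbf 3}$ | $\mathbf 1$ | $\mathbf 1$ | $\bar{\mathbf 3}$ | $\bar{\mathbf 3}$ | $\mathbf 1$ |
| $Z_3^\alpha$ | 0 | −1 | 1 | −1 | 0 | 0 | 0 | 0 | 1 | 0 | 0 |
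| $Z_9$ | 0 | $1-n_\alpha$ | $k-1$ | $1-k$ | 0 | 0 | 0 | 0 | 0 | 0 | 1 |
| lepton number | 1 | −1 | 1 | −1 | 1 | −1 | −1 | 1 | 0 | 0 | 0 |

*Table I. Charges of the superfields. A field labelled $\alpha$ is neutral under the other two $Z_3$ factors. Higgs and quark fields are neutral under the whole discrete group.*

The renormalizable superpotentials of the charged and neutral leptons are

$$
W_l=\sum_\alpha\Big[g_\alpha(L\eta_\alpha)D^c_{\alpha1}+\sum_{k=1}^{n_\alpha}m_{\alpha k}D_{\alpha k}D^c_{\alpha k}+\sum_{k=1}^{n_\alpha-1}g_{\alpha k}\,\sigma D_{\alpha k}D^c_{\alpha,k+1}+y_\alpha D_{\alpha n_\alpha}H_d\,l^c_\alpha\Big],
\tag{2}
$$

$$
W_\nu=y_R(LR^c)H_u+\Lambda(RR^c)+\sum_{r,i}f_{ri}(R\phi_r)N_i+\sum_i\Big[M_iN_iS_i+\tfrac12\mu_iS_i^2\Big].
\tag{3}
$$

All coefficients are real by CP. Lepton number is broken only softly, by $\mu_i\ll M_i$. For simplicity we have taken the matrices $M$ and $\mu$ diagonal in the same basis.

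With $\omega=e^{2\pi i/3}$, the vacuum is

$$
\langle\eta_e\rangle\propto(1,0,0),\quad\langle\eta_\mu\rangle\propto(0,1,0),\quad\langle\eta_\tau\rangle\propto(0,0,1),\quad\langle\phi_r\rangle=v_r(1,\omega^r,\omega^{2r}),
\tag{4}
$$

where the $v_r$ are real. Appendix A shows that this is an isolated supersymmetric vacuum. As in Ref. [5], we take $\langle\sigma\rangle\ne0$ as given. The $\langle\phi_r\rangle$ preserve the transformation (1). It is broken by $\langle\eta_\mu\rangle$ and $\langle\eta_\tau\rangle$, which appear only in $W_l$.

Writing $m$ for the common scale of the $m_{\alpha k}$, we assume

$$
m_{\rm soft}\lesssim m\ll M_1\ll M_{2,3}\ll\Lambda .
\tag{5}
$$

The flavons are heavy, and the discrete symmetry is never restored after inflation. The couplings $g_\alpha$, $g_{\alpha k}$ and the masses $m_{\alpha k}$ can naturally be small together, because they are the only terms that break a common rephasing of the $D^c$ fields.

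## III. Lepton masses and mixings

In the vacuum (4), $W_l$ conserves each lepton flavour, so the charged lepton mass matrix is diagonal. Let each link mass, $g_\alpha|\langle\eta_\alpha\rangle|$ or $g_{\alpha k}\langle\sigma\rangle$, be of order $\lambda m$. The equations of motion of the $D^c$ fields give $D_{\alpha k}\sim\lambda^kL_\alpha$, and hence

$$
m_\alpha\simeq y_\alpha\lambda^{n_\alpha}\langle H_d\rangle .
\tag{6}
$$

Our numerical example uses

$$
(n_e,n_\mu,n_\tau)=(4,2,1),\qquad\lambda=0.06,\qquad\tan\beta=6 .
\tag{7}
$$

The charged lepton masses then follow from $(y_e,y_\mu,y_\tau)\simeq(1.4,1.0,1.0)$. We neglect the running of the couplings throughout.

Integrating out $R$ and $R^c$ gives the Yukawa term $h_{\alpha i}L_\alpha H_uN_i$. Its columns $h_i$ are arbitrary real combinations of the $\langle\phi_r\rangle$, so they obey μ–τ reflection:

$$
Ph_i^*=h_i .
\tag{8}
$$

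With $v_u=\langle H_u\rangle$, the light neutrino mass matrix is

$$
m_\nu=v_u^2\sum_i\frac{\mu_i}{M_i^2}\,h_ih_i^T .
\tag{9}
$$

Cobimaximal mixing follows by the argument of Ref. [1]. Let $U_\omega$ be the unitary matrix with columns $(1,\omega^r,\omega^{2r})^T/\sqrt3$. Then $m_\nu=U_\omega XU_\omega^T$ with $X$ real and symmetric. The mixing matrix is $U=U_\omega^*O$ with $O$ real orthogonal, up to factors of $i$ in its columns. Therefore $|U_{\mu j}|=|U_{\tau j}|$ for all $j$. For the measured $\theta_{12}$ and $\theta_{13}$ this implies

$$
\theta_{23}=\frac\pi4,\qquad\delta=\pm\frac\pi2,
\tag{10}
$$

and the Majorana phases are CP conserving. The corrections come from the normalization of the light doublets. Messenger mixing changes $m_\nu$ by a relative amount of order $\lambda^2\simeq4\times10^{-3}$, and flavour-dependent loops change it by about $10^{-3}$ in our example.

Leptogenesis will select a weakly coupled first pair. The terms $i=2,3$ in Eq. (9) have rank two, so the lightest neutrino mass is at most $v_u^2|h_1|^2|\mu_1|/M_1^2$. This is $2\times10^{-6}$ eV in our example. Four real parameters then determine all the neutrino observables, compared with six in Ref. [5].

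Both orderings can be fitted explicitly. Put $s=|U_{e2}|$ and $c=\sqrt{1-s^2}$, and take

$$
h_2=h\,\Big(s,\ \frac{c\,\omega}{\sqrt2},\ \frac{c\,\omega^2}{\sqrt2}\Big)^T .
\tag{11}
$$

Choose $h_3$ to satisfy Eq. (8) and to be orthogonal to $h_2$, with $|h_{e3}|/|h_3|$ equal to $|U_{e3}|$ for NO or $|U_{e1}|$ for IO. There are two such directions. They are related by complex conjugation and a rephasing, so they give opposite signs of $\delta$, and we take $\delta=-\pi/2$. The vectors $h_2$ and $h_3$ are then proportional to columns of $U^*$, while $\mu_2$ and $\mu_3$ fix the two masses and their relative sign.

Table II gives the resulting predictions. Three of the four values of the effective Majorana mass $m_{ee}$ lie below the whole KamLAND-Zen range of upper limits, 28–122 meV [16].

| | $\sin^2\theta_{12}$ | $\sin^2\theta_{13}$ | $(m_1,m_2,m_3)$ [meV] | $\sum m_j$ [meV] | $m_{ee}$ [meV] |
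|---|---|---|---|---|---|
| NO | 0.3039 | 0.02240 | (0, 8.63, 50.1) | 58.8 | 1.4 or 3.7 |
| IO | 0.3034 | 0.02245 | (49.5, 50.3, 0) | 99.8 | 18.8 or 48.6 |

*Table II. The angles and mass splittings are inputs from Ref. [4] (variant ATM-IC23). The two values of $m_{ee}$ correspond to the two relative signs of $\mu_2$ and $\mu_3$.*

## IV. Leptogenesis

The asymmetry is produced by the first pair. We take $\Gamma\ll\mu_1\ll M_1$, so that the pair consists of two well-separated Majorana supermultiplets. Their eight states have the common width $\Gamma=|h_1|^2M_1/8\pi$. Define

$$
u=\frac{h_1}{|h_1|},\qquad p_\alpha=|u_\alpha|^2,\qquad C=\sum_{j\ne1}\frac{M_1^2}{M_j^2-M_1^2}\,h_jh_j^\dagger .
\tag{12}
$$

We assume that all three branching ratios $p_\alpha$ are nonzero.

The CP asymmetry comes from the lepton-number-conserving self-energy diagram [17,13]. The absorptive part of the $N_i^\dagger N_j$ kinetic term is $i\,h_i^\dagger h_j/8\pi$. The decay amplitudes into antileptons and leptons of flavour $\alpha$ are therefore proportional to $u_\alpha+i(Cu)_\alpha/8\pi$ and $u_\alpha^*+i(Cu)^*_\alpha/8\pi$, respectively. Summing over the superpartners in the final state,

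$$
\varepsilon_\alpha\equiv\frac{\Gamma(\to L_\alpha H_u)-\Gamma(\to\bar L_\alpha\bar H_u)}{\Gamma}=\frac1{4\pi}\,\mathrm{Im}\big[u_\alpha^*(Cu)_\alpha\big].
\tag{13}
$$

The two members of the first pair have parallel couplings, so they induce no asymmetry in each other's decays. By Eq. (8), both $u$ and $Cu$ are invariant under the transformation (1). Hence

$$
\varepsilon_e=0,\qquad\varepsilon_\tau=-\varepsilon_\mu\equiv\varepsilon,\qquad p_\mu=p_\tau .
\tag{14}
$$

These are the relations that lead to a vanishing result in Refs. [6,7].

The washout also depends on how the plasma stores charge, which we compute from the conserved charges [18]. We take gauge and Yukawa interactions, sphalerons, gaugino and higgsino masses, and all terms of Eq. (2) to be in equilibrium. The relevant charges are then $\Delta_\alpha=B/3-L_\alpha$ and the hypercharge $\mathcal Y$. A species has chemical potential $\sum_\alpha\Delta_\alpha\xi_\alpha+\mathcal Y\xi_{\mathcal Y}$. A relativistic chiral multiplet has a particle excess equal to $T^2/2$ times its chemical potential. We therefore need the following sums over chiral multiplets:

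| | $\sum\Delta_\alpha\Delta_\beta$ | $\sum\Delta_\alpha\mathcal Y$ | $\sum\mathcal Y^2$ |
|---|---|---|---|
| quarks | $4/9$ | $2/3$ | $11/2$ |
| $L,\ l^c$ | $3\delta_{\alpha\beta}$ | $2$ | $9/2$ |
| $H_u,\ H_d$ | $0$ | $0$ | $1$ |
| messengers | $4n_\alpha\delta_{\alpha\beta}$ | $2n_\alpha$ | $n$ |

Here $n=n_e+n_\mu+n_\tau$. Hypercharge neutrality fixes $\xi_{\mathcal Y}$. The density of $\Delta_\alpha$ is then $\tfrac12T^2(\chi\xi)_\alpha$, with the susceptibility matrix

$$
\chi_{\alpha\beta}=(3+4n_\alpha)\delta_{\alpha\beta}+\frac49-\frac{(8/3+2n_\alpha)(8/3+2n_\beta)}{11+n}.
\tag{15}
$$

This matrix is positive definite, since it is a Schur complement of the Gram matrix of four independent charges. For $n_\alpha=0$, its inverse has diagonal entries $257/711$ and off-diagonal entries $20/711$, which is the standard flavour coupling matrix.

Let $\mathbf 1=(1,1,1)^T$ and $x=(0,1,-1)^T$. Equation (15) gives

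$$
\mathbf 1^T\chi\,x=(n_\mu-n_\tau)\Big[4-\frac{2(8+2n)}{11+n}\Big]=\frac{28\,(n_\mu-n_\tau)}{11+n}.
\tag{16}
$$

Opposite chemical potentials for the muon and tau flavours thus carry a net $B-L$ whenever the two chains differ in length.

We now use the standard Boltzmann equations for decays and inverse decays [19], with Maxwell–Boltzmann statistics for the heavy states. Define

$$
z=\frac{M_1}T,\qquad K=\frac\Gamma{H(M_1)},\qquad H(T)=\frac\pi3\sqrt{\frac{g_*}{10}}\,\frac{T^2}{M_P},\qquad g_*=228.75+15n,
\tag{17}
$$

where $M_P=2.435\times10^{18}$ GeV. The number of heavy states per unit entropy is $Y_0\,\mathcal N(z)$, with $Y_0=180/(\pi^4g_*)$. In equilibrium $\mathcal N_{\rm eq}=z^2\mathcal K_2(z)/2$, where $\mathcal K_\nu$ is the modified Bessel function.

The equilibrium decay rate per unit volume is $\gamma=4M_1^2T\,\mathcal K_1(z)\,\Gamma/\pi^2$. The state $L_\alpha H_u$ has chemical potential $-\xi_\alpha$, so inverse decays change the density of $\Delta_\alpha$ at the rate $-\gamma p_\alpha\xi_\alpha/T$. Let $Y$ be the vector of the three $\Delta_\alpha$ per unit entropy. Then

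$$
q\equiv-\frac{d\mathcal N}{dz}=Kz\,\frac{\mathcal K_1}{\mathcal K_2}\,(\mathcal N-\mathcal N_{\rm eq}),\qquad
\frac{dY}{dz}=\varepsilon Y_0\,q\,x-\frac{8K}{\pi^2}\,z^3\mathcal K_1\,A^{-1}Y,
\tag{18}
$$

where $A=\chi\,\mathrm{diag}(p_e,p_\mu,p_\tau)^{-1}$.

The matrix $A$ is constant. It is a product of two positive definite matrices, so it is diagonalizable with positive eigenvalues $a_k$. Decompose $x=\sum_kx_k$ into eigenvectors of $A$, and set

$$
b_k=\mathbf 1^Tx_k,\qquad w_k=\frac{8K}{\pi^2a_k},
$$

$$
\Phi(z)=\int_z^\infty t^3\mathcal K_1(t)\,dt=z^3\mathcal K_2+z^2\mathcal K_1+3z\mathcal K_0+3\int_z^\infty\mathcal K_0(t)\,dt .
$$

Integrating Eq. (18) for each eigenvector, with no initial asymmetry, gives the exact solution

$$
Y_{B-L}=\varepsilon Y_0\,\kappa,\qquad\kappa=\int_0^\infty q(z)\,G(z)\,dz,\qquad G(z)=\sum_kb_k\,e^{-w_k\Phi(z)} .
\tag{19}
$$

The function $G(z)$ is the final $B-L$ produced by a unit flavour asymmetry injected at $z$.

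**The function $G$ vanishes identically if and only if $n_\mu=n_\tau$.** If $n_\mu=n_\tau$, then $P$ commutes with $A$. Since $P\mathbf 1=\mathbf 1$ and $Px=-x$, we have $\mathbf 1^TF(A)x=0$ for every function $F$, and so $G=0$. This is the result of Refs. [6,7]. Conversely, exponentials with distinct exponents are linearly independent, so $G\equiv0$ requires $\sum_kb_ka_k=0$. This sum equals $\mathbf 1^TAx=\mathbf 1^T\chi x/p_\mu$, which by Eq. (16) vanishes only for $n_\mu=n_\tau$.

For $K\gg1$, the first of Eqs. (18) can be solved by iteration:

$$
q=\tfrac12z^2\mathcal K_1+\frac{z\mathcal K_1+\mathcal K_2}{2K}+O(K^{-2}).
\tag{20}
$$

At leading order $q\,dz=-d\Phi/2z$. The $k$-th term of $\kappa$ is dominated by $\Phi\sim1/w_k$, where $z/\ln K\to1$ as $K\to\infty$. That term therefore approaches $b_k/(2w_k\ln K)$. Summing over $k$ with Eq. (16), we obtain

$$
\boxed{\;Y_{B-L}=\frac{7\pi^2}{4}\,\frac{n_\mu-n_\tau}{11+n}\,\frac{\varepsilon\,Y_0}{p_\mu K\ln K}\,\big[1+o(1)\big]\quad\text{as }K\to\infty.\;}
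\tag{21}
$$

By Eq. (6), $n_\mu-n_\tau\simeq\ln(m_\tau/m_\mu)/\ln(1/\lambda)$. The charged lepton hierarchy enters through this logarithm, with no factor of a small Yukawa coupling.

In the same limit $Y\propto\chi x$. For the chains (7),

$$
\chi=\frac1{81}\begin{pmatrix}1063&-284&-188\\-284&727&-104\\-188&-104&505\end{pmatrix},\qquad\chi x=\frac1{81}\begin{pmatrix}-96\\831\\-609\end{pmatrix}.
\tag{22}
$$

The later decays of the messengers conserve $B-L$, and sphalerons give $Y_B=\frac{28}{79}Y_{B-L}$. Hence

$$
\frac{|Y_B|}{|Y_\tau|}\simeq\frac{28}{79}\cdot\frac{126}{609}=0.07,
\tag{23}
$$

compared with $6\times10^{-6}$ in Ref. [9].

We next evaluate Eq. (19) at finite $K$. Take $u=(2,-1,-1)^T/\sqrt6$, so that $(p_e,p_\mu,p_\tau)=(\frac23,\frac16,\frac16)$. The characteristic equation of $A$ is

$$
18a^3-1997a^2+64664a-550956=0 .
$$

The weights follow from $\sum_kb_ka_k^j=\mathbf 1^TA^jx$, which equals $0$, $28/3$ and $20416/27$ for $j=0,1,2$. We find

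$$
a_k=(58.42,\ 39.14,\ 13.39),\qquad b_k=(0.3063,\ -0.1732,\ -0.1331),
\tag{24}
$$

so that

$$
G=0.1732\,\big(e^{-w_1\Phi}-e^{-w_2\Phi}\big)+0.1331\,\big(e^{-w_1\Phi}-e^{-w_3\Phi}\big).
\tag{25}
$$

Since $w_1<w_2<w_3$, this is positive for every $K$ and $z$.

For $K=120$ we have $w_k=(1.665,\,2.485,\,7.266)$. The second term of Eq. (20) is below 1% of the first for $z\ge2$, and we drop it. Table III lists the integrand.

| $z$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\Phi$ | 4.475 | 3.564 | 2.427 | 1.478 | 0.8303 | 0.4397 | 0.2226 | 0.1088 | 0.0516 | 0.0240 |
| $10^2q$ | 30.1 | 28.0 | 18.1 | 9.99 | 5.06 | 2.42 | 1.11 | 0.497 | 0.217 | 0.093 |
| $10^2G$ | 0.018 | 0.079 | 0.497 | 2.18 | 5.45 | 8.38 | 8.54 | 6.30 | 3.73 | 1.93 |
| $10^3qG$ | 0.05 | 0.22 | 0.90 | 2.17 | 2.76 | 2.03 | 0.95 | 0.31 | 0.08 | 0.02 |

*Table III. The integrand of Eq. (19) for $K=120$.*

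The trapezoidal rule gives $\kappa=9.5\times10^{-3}$, close to the value $1.0\times10^{-2}$ from Eq. (21). With $g_*=333.75$ we have $Y_0=5.54\times10^{-3}$, and so

$$
Y_B=1.86\times10^{-5}\,\varepsilon .
\tag{26}
$$

Inserting Eq. (11) into Eq. (13), the second pair contributes

$$
\varepsilon=\frac{\sqrt3\,c\,(c+2\sqrt2\,s)}{96\pi}\,\frac{h^2M_1^2}{M_2^2-M_1^2}=0.0115\,\frac{h^2M_1^2}{M_2^2-M_1^2}.
\tag{27}
$$

Here $s^2=0.297$ for both orderings. The light neutrino masses do not appear, because they are set separately by $\mu_2$ and $\mu_3$.

As a benchmark we take

$$
\begin{gathered}
(M_1,M_2,M_3)=(1,\,15,\,30)\times10^8\ \mathrm{GeV},\qquad(|h_1|,\,h,\,|h_3|)=(8.7\times10^{-4},\ 0.30,\ 0.05),\\
\mu_1=1\ \mathrm{TeV},\qquad m=10^6\ \mathrm{GeV},\qquad\Lambda=3\times10^{10}\ \mathrm{GeV},\qquad m_{\rm soft}\sim10\ \mathrm{TeV}.
\end{gathered}
\tag{28}
$$

Then $\Gamma=3.0$ GeV and $K\simeq120$. The masses in Table II require $|\mu_2|=7.3$ TeV for NO or $43$ TeV for IO, and $|\mu_3|=6\times10^6$ GeV. The third pair changes $\varepsilon$ by less than 2%. For **both orderings** we obtain

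$$
\varepsilon=4.6\times10^{-6},\qquad Y_B=8.6\times10^{-11},
\tag{29}
$$

in agreement with the measured value $8.7\times10^{-11}$ [20].

This result is insensitive to the initial state. The first pair reaches equilibrium before $z=1$, and any asymmetry present at that time is damped by $e^{-w_1\Phi(1)}=6\times10^{-4}$ or more.

Equation (29) is a leading-order result. About 96% of it comes from $3\lesssim z\lesssim8$, and we estimate the neglected effects in that range.

1. *Messenger equilibrium.* A link of mass $\lambda m$ transfers charge at a rate of order $\alpha_2(\lambda m)^2/T\sim50z^3H$. The chains are therefore in equilibrium, and the three flavours are resolved. The messengers are relativistic, since $m/T\le0.08$.

2. *Flavour-changing scatterings.* Exchange of the heavier pairs tends to equalize the $\xi_\alpha$ [13]. Appendix B shows that its strength relative to inverse decays is 10% at $z=3$ and below 5% for $4\le z\le8$. Inverse decays into the heavier pairs carry a factor $e^{-15z}$ or smaller and are out of equilibrium.

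3. *Loop-induced flavour violation.* The kinetic term of $L$ acquires off-diagonal entries of order $h^2\ln(\Lambda/M_2)/24\pi^2\sim10^{-3}$. These misalign the links. The resulting rate is about $10^{-6}$ of the link rate, which is below $H$.

4. *Other sources.* The lepton-number-violating part of the CP asymmetry is at most of order $3M_1m_3/(8\pi v_u^2)\simeq2\times10^{-8}$, with $m_3$ replaced by $m_2$ for IO. This is negligible compared with $\varepsilon$.

5. *Other spectators.* Gaugino and higgsino masses act at a rate of order $\alpha_2m_{\rm soft}^2/T\sim z^3H$, so they are in equilibrium. If the first-generation quark Yukawa couplings were instead completely negligible, the number 11 in Eq. (15) would become $19/2$. This would lower Eq. (16) by 14%.

We have also omitted thermal corrections and $\Delta L=1$ scatterings. Since $Y_B\propto h^2$ and $h$ is a free parameter, a moderate change in $\kappa$ only shifts the benchmark.

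Finally, $\kappa$ depends on $M_1$ only through $K$, so the mechanism also relaxes the degeneracy needed at lower scales. Take $M_1=10^6$ GeV and $m=10^4$ GeV. Choose $|h_{2,3}|\lesssim10^{-2}$ and $M_{2,3}\gtrsim100M_1$, so that these two pairs only supply the light masses. Add a copy of the first pair with the same soft terms, mass $M_1+\Delta M$ and direction $u'=(2,i,-i)^T/\sqrt6$. This direction respects Eq. (8) and has the same $p_\alpha$ as $u$.

Let each of the two light pairs have $K=60$ and $\Gamma\ll\mu_1\ll\Delta M$. The total washout, and hence $\kappa$, is unchanged. Equation (13) gives the same asymmetry $\varepsilon=|h_1|^2M_1/(72\pi\Delta M)$ for both pairs, with $|h_1|^2=3.7\times10^{-9}$. The coefficient in Eq. (26) doubles, and the observed $Y_B$ requires

$$
\frac{\Delta M}{M_1}\simeq7\times10^{-6}
\tag{30}
$$

for either ordering. At the same mass, the solution of Ref. [9] requires $\Delta M/M=(2\text{–}5)\times10^{-12}$ and NO.

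## V. Conclusions

We have built a Δ(27) inverse seesaw model in which cobimaximal mixing follows from a CP symmetry that the vacuum of the neutrino sector preserves. Four real parameters describe the light neutrinos. The lightest one is practically massless, and $m_{ee}$ takes one of two values for each ordering.

Exact μ–τ reflection of the neutrino couplings does not prevent leptogenesis in the three-flavour regime. When the Froggatt–Nielsen messengers are thermal, the known cancellation holds identically only if the muon and tau chains have the same length, whereas the charged lepton hierarchy calls for different lengths. The observed baryon asymmetry then follows at $10^8$ GeV with hierarchical heavy pairs, for both orderings. A variant at $10^6$ GeV needs a degeneracy about $10^6$ times milder than the earlier symmetric solution.

The scale $10^8$ GeV is a benchmark at which the neglected scatterings are small, and we have not determined the lowest viable value. The model does not correlate the sign of $\delta$ with that of the baryon asymmetry. We have also not addressed the gravitino abundance, which depends on how supersymmetry is broken.

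## Appendix A: The Δ(27) group and the vacuum alignment

On a triplet, Δ(27) is generated by the cyclic permutation $t_1$ and by $t_2=\mathrm{diag}(1,\omega,\omega^2)$. Antitriplets transform with the complex conjugate matrices. Since $Pt_1^*P=t_1^{-1}$ and $Pt_2^*P=t_2$, the transformation (1) is consistent with the group. The contraction of a triplet with an antitriplet is $(\psi\bar\psi)=\sum_j\psi_j\bar\psi_j$.

For each flavon $\psi=\eta_\alpha,\phi_r$ we add a triplet $\bar\psi$ with opposite Abelian charges. The only new renormalizable coupling to leptons is $(R^c\bar\phi_r)S_i$. It gives real corrections to $M$ and to the kinetic term of $S$, which we absorb. The renormalizable superpotential of one flavon pair is

$$
W=-m_\psi(\psi\bar\psi)+\frac{\zeta_1}3\sum_j\psi_j^3+\zeta_2\,\psi_1\psi_2\psi_3+\frac{\bar\zeta_1}3\sum_j\bar\psi_j^3+\bar\zeta_2\,\bar\psi_1\bar\psi_2\bar\psi_3,
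$$

with real coefficients. The F-term equations are $\zeta_1\psi_1^2+\zeta_2\psi_2\psi_3=m_\psi\bar\psi_1$, its cyclic permutations, and their barred counterparts.

Insert $\psi=v\,d$ and $\bar\psi=\bar v\,d^*$, where $d$ is one of the directions in Eq. (4). The equations reduce to

$$
\zeta v^2=m_\psi\bar v,\qquad\bar\zeta\bar v^2=m_\psi v .
$$

Here $\zeta=\zeta_1$ for the $\eta$ directions and $\zeta=\zeta_1+\zeta_2$ for the $\phi$ directions, and likewise for $\bar\zeta$. They have the real solution $v^3=m_\psi^3/(\zeta^2\bar\zeta)$.

At $\zeta_2=\bar\zeta_2=0$, the Hessian of $W$ splits into $2\times2$ blocks with determinant $3m_\psi^2$ or $-m_\psi^2$. It is therefore nonsingular for generic couplings, and the vacuum is isolated. Other supersymmetric vacua exist, and we assume that this one is selected.

The $Z_3^\alpha$ symmetries forbid renormalizable terms that mix an $\eta_\alpha$ pair with other flavons. Terms mixing different $\phi_r$ pairs are allowed. If they are small, the implicit function theorem gives a unique nearby solution. Its CP image is also a nearby solution, so the two coincide. The $\langle\phi_r\rangle$ thus remain linearly independent and invariant under (1), which is all that section III uses.

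## Appendix B: Flavour-changing scatterings

Integrating out the heavier pairs generates the Kähler operator $(L_\alpha H_u)^\dagger(L_\beta H_u)$. Its coefficient has modulus $c_{\alpha\beta}\simeq|C_{\alpha\beta}|/M_1^2$.

Consider $L_\beta H_u\to L_\alpha H_u$ with $\alpha\ne\beta$ and fixed SU(2) indices, and let $\hat s,\hat t,\hat u$ be the Mandelstam variables. The squared four-scalar and four-fermion amplitudes are each $c_{\alpha\beta}^2\hat s^2$. The four mixed ones are $c_{\alpha\beta}^2\hat s|\hat t|$ and $c_{\alpha\beta}^2\hat s|\hat u|$, each occurring twice. Their sum is $4c_{\alpha\beta}^2\hat s^2$. Each of the two crossed channels gives $2c_{\alpha\beta}^2\hat s^2$ after angular averaging.

There are four SU(2) index assignments, so the total is $32c_{\alpha\beta}^2\hat s^2$. The rate per unit volume is

$$
\gamma_{\alpha\beta}=\frac T{64\pi^4}\int_0^\infty d\hat s\,\sqrt{\hat s}\;\mathcal K_1\!\Big(\frac{\sqrt{\hat s}}T\Big)\,\frac{32c_{\alpha\beta}^2\hat s^2}{8\pi}=\frac{48}{\pi^5}\,c_{\alpha\beta}^2T^8 .
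$$

Including the CP-conjugate reactions, the density of $\Delta_\alpha$ changes at the rate $-2\sum_\beta\gamma_{\alpha\beta}(\xi_\alpha-\xi_\beta)/T$.

For the benchmark (28), $|C_{e\mu}|=|C_{e\tau}|=1.3\times10^{-4}$ and $|C_{\mu\tau}|=1.4\times10^{-4}$. The largest eigenvalue of the matrix acting on $\xi/T$ is then $2(\gamma_{e\mu}+2\gamma_{\mu\tau})$. The smallest eigenvalue of the corresponding inverse decay matrix is $\gamma p_\mu$. Their ratio is

$$
\frac{2(\gamma_{e\mu}+2\gamma_{\mu\tau})}{\gamma\,p_\mu}=\frac{8.8}{z^7\mathcal K_1(z)},
$$

which equals $0.10$, $0.043$, $0.028$ and $0.027$ at $z=3,4,5$ and $8$.
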